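# Ekman flow of superfluid helium in a Couette annulus and its loss of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed-form asymptotic solutions for the slow axisymmetric flow of helium II in a Couette annulus with no-slip end plates, and determine their stability. At large aspect ratio the outcome depends on the radius ratio $\eta$ and on one combination of the mutual friction coefficients, $\Lambda=(1-\alpha')/[(1-\alpha')^2+\alpha^2]$. If $\Lambda>\eta^2$, the vortex lines buckle at an explicit angular velocity, inversely proportional to the square of the height. If $\Lambda<\eta^2$, the plates twist the lines along the whole annulus, and the flow does not approach circular Couette flow. The anomalous Ekman circulation of the superfluid is derived for every temperature and aspect ratio. For infinite cylinders we solve the long-wave stability problem at arbitrary Reynolds number.

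## 1. The equations of motion of helium II

Below the lambda temperature liquid helium flows as two interpenetrating components. The normal fluid has density $\rho^n$, velocity $\mathbf v^n$ and kinematic viscosity $\nu^n$. The superfluid has density $\rho^s=\rho-\rho^n$, velocity $\mathbf v^s$ and no viscosity. It rotates by forming vortex lines of circulation $\Gamma$, which resist bending and exchange momentum with the normal fluid.

A dense array of lines is described by a smooth vorticity $\boldsymbol\omega=\nabla\times\mathbf v^s$, with direction $\hat{\boldsymbol\omega}$, and by the HVBK equations (Hall & Vinen 1956; Bekharevich & Khalatnikov 1961). In terms of the velocity $\mathbf v^L$ of the lines, these are

$$\partial_t\mathbf v^s+\boldsymbol\omega\times\mathbf v^L=-\nabla\Pi,\qquad \nabla\cdot\mathbf v^s=\nabla\cdot\mathbf v^n=0,\tag{1.1}$$

$$\partial_t\mathbf v^n+\mathbf v^n\cdot\nabla\mathbf v^n=-\nabla p^n+\nu^n\nabla^2\mathbf v^n+\gamma\,\boldsymbol\omega\times(\mathbf v^L-\tilde{\mathbf v}),\tag{1.2}$$

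$$\mathbf v^L=\tilde{\mathbf v}+\alpha'(\mathbf v^n-\tilde{\mathbf v})+\alpha\,\hat{\boldsymbol\omega}\times(\mathbf v^n-\tilde{\mathbf v}),\qquad \tilde{\mathbf v}=\mathbf v^s+\nu^s\nabla\times\hat{\boldsymbol\omega}.\tag{1.3}$$

Here $\Pi$ and $p^n$ are effective pressures and $\gamma=\rho^s/\rho^n$. The coefficients $\alpha=B\rho^n/2\rho>0$ and $\alpha'=B'\rho^n/2\rho<1$ are built from the usual mutual friction parameters $B$ and $B'$. The tension parameter $\nu^s$ varies only logarithmically with the spacing of the lines, and we treat it as constant.

Only the part of $\mathbf v^L$ perpendicular to the lines matters. Let $\mathbf q=(\mathbf v^n-\mathbf v^L)_\perp$, and let $\boldsymbol\kappa=\hat{\boldsymbol\omega}\cdot\nabla\hat{\boldsymbol\omega}$ be the curvature, so that $(\nabla\times\hat{\boldsymbol\omega})_\perp=\hat{\boldsymbol\omega}\times\boldsymbol\kappa$. Inverting (1.3) in the perpendicular plane gives

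$$(\mathbf v^n-\mathbf v^s)_\perp-\nu^s\hat{\boldsymbol\omega}\times\boldsymbol\kappa=\Lambda\mathbf q+\mu\,\hat{\boldsymbol\omega}\times\mathbf q,\tag{1.4}$$

where

$$\Lambda=\frac{1-\alpha'}{(1-\alpha')^2+\alpha^2},\qquad \mu=\frac{\alpha}{(1-\alpha')^2+\alpha^2}.\tag{1.5}$$

The friction force in (1.2) becomes

$$\gamma\big[(\Lambda-1)\,\boldsymbol\omega\times\mathbf q-\mu|\boldsymbol\omega|\,\mathbf q\big].\tag{1.6}$$

## 2. Motivation and aim

We consider helium II between cylinders of radii $R_1<R_2$, closed by plates a distance $H$ apart. The inner cylinder turns with angular velocity $\Omega_1$ and the outer one is at rest. We write $\delta=R_2-R_1$, $\eta=R_1/R_2$, $h=H/\delta$ and $Re=\Omega_1R_1\delta/\nu^n$.

Most of the theory concerns infinite cylinders. The effect of tension on the stability of a pure superfluid was studied by Mamaladze & Matinyan (1963) and Barenghi & Jones (1987). At finite temperature, the computations of Barenghi & Jones (1988) and Barenghi (1992) showed that the critical wavelength becomes very long as the helium is cooled. The computed thresholds agree with experiment near the lambda point, but not below about 2 K.

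Henderson & Barenghi (2000) included the plates and found numerically that the superfluid Ekman cells turn the opposite way to classical ones. Henderson & Barenghi (2004a), hereafter HB, suggested that the plates also cause the discrepancy below 2 K. They computed mirror-symmetric flows for $\eta=0.976$, $h\le8$ and $T\ge2.1$ K, and located the transition at $h=6$ for two temperatures. They concluded that a long annulus reproduces the infinite-cylinder theory. The problem is reviewed by Henderson & Barenghi (2004b).

Later work includes simulations in spherical shells (Peralta *et al.* 2008) and theories linearised about rigid rotation (van Eysden 2015). Closest to part of our analysis is Eltsov *et al.* (2006), who found uniformly twisted vortex arrays in a rigidly rotating normal fluid and showed that small twists diffuse along the axis. We know of no analytical solution of the HB problem, and of no threshold for it in the range below 2 K which motivated it.

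Our aim is to supply both. We obtain four results.

1. At small $Re$ the Ekman flow is found explicitly for all $T$, $\eta$ and $h$. At fixed $h$ the superfluid always circulates counter-classically.

2. If $\Lambda>\eta^2$, the Ekman flow becomes unstable when $\Omega_1$ exceeds
$$\Omega_c=\frac{\pi^2\nu^s}{2H^2}\,\frac{1-\eta^2}{\Lambda-\eta^2}.\tag{2.1}$$
This holds as $h\to\infty$ at any such temperature, and as $\rho^n/\rho\to0$ at any aspect ratio.

3. If $\Lambda<\eta^2$, the slow Ekman flow is stable, but the effect of the plates does not decay with distance. Each half of a very long annulus holds a twisted array whose twist is independent of $h$.

4. Between infinite cylinders, Couette flow is unstable at every $Re>0$ if $\Lambda>\eta^2$. If $\Lambda<\eta^2$, long waves have real growth rates and become unstable at a threshold given by a Sturm–Liouville problem.

Results 1–3 are leading terms of asymptotic expansions. We estimate the omitted terms and prove the stated properties of the leading terms, but we do not prove convergence. Result 4 does not require $Re$ to be small. Flows and disturbances are axisymmetric throughout, with no mirror symmetry imposed on the disturbances.

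## 3. Model

We use $\delta$ and $\delta^2/\nu^n$ as units of length and time, so that $r_1\le r\le r_2$, $0\le z\le h$, and the tension becomes $\beta=\nu^s/\nu^n$. Couette flow has azimuthal velocity $V_c=r\Omega(r)$ and vorticity $-Z\hat{\mathbf z}$, where

$$\Omega=\frac Z2\Big(\frac{r_2^2}{r^2}-1\Big),\qquad Z=\frac{2\eta Re}{1+\eta}.\tag{3.1}$$

We shall need the shear $S$ and a related coefficient $c$:

$$S=-r\Omega'=Z+2\Omega,\qquad c=Z-\Lambda S=(1-\Lambda)S-2\Omega=Z\Big(1-\frac{\Lambda r_2^2}{r^2}\Big).\tag{3.2}$$

Define $\mathcal D=\partial_r r^{-1}\partial_r r$ and $\mathcal L=r\partial_r r^{-1}\partial_r+\partial_z^2$. Let $G_k=(k^2-\mathcal D)^{-1}$, with zero values on the cylinders, and let $G=G_0$. Each $G_k$ is compact, self-adjoint and positive in $L^2(r\,dr)$, and maps positive functions to positive functions.

The boundary conditions are those of HB. The normal fluid does not slip, the superfluid does not cross the boundary, and $\boldsymbol\omega$ is axial there, so that the lines slide freely on the plates.

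We smooth the jump in velocity at the inner corners over a thin seal of fixed width. Thus the plates have azimuthal velocity $V_e(r)$, which equals $Re$ at $r_1$ and vanishes outside the seal. We take $rV_e$ to be a smooth, convex, non-increasing function of $r^2$. The seal does not appear in (2.1).

It is convenient to follow the vortex lines. The azimuthal component of (1.1) says that $L=rv^s_\phi$ is carried with velocity $\mathbf v^L$. Also $\boldsymbol\omega\cdot\nabla L=0$. As long as $\omega_z<0$, the lines can therefore be written as

$$r=R(L,z,t),\qquad \phi=\theta(L,z,t)+\text{const},$$

with $R_z=\theta_z=0$ on the plates. Their velocity may be taken to be $R_t\hat{\mathbf r}+R\theta_t\hat{\boldsymbol\phi}$. In a steady flow $R_t=\theta_{zt}=0$, so each surface of constant $L$ turns rigidly. This is the analogue of Ferraro's (1937) law for magnetic field lines.

For lines of small slope, the horizontal components of (1.4) are

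$$\beta R^{-1}(R^2\theta_z)_z=v^n_r-v^s_r-\Lambda q_r-\mu q_\phi,\tag{3.3a}$$

$$\beta(R_{zz}-R\theta_z^2)=L/R-v^n_\phi+\Lambda q_\phi-\mu q_r,\tag{3.3b}$$

with $q_r=v^n_r-R_t$ and $q_\phi=v^n_\phi-R\theta_t$. Two kinds of term have been omitted: corrections of relative order (slope)$^2$, and products of an axial velocity with a slope.

For either fluid we write $v_r=-\psi_z/r$ and $v_z=\psi_r/r$. The twist $R\theta_z$ of the lines determines the meridional superflow through

$$\mathcal L\psi^s=-r\omega_\phi=-r\omega_zR\theta_z,\tag{3.4}$$

with $\psi^s=0$ on the boundary. In a classical Ekman cell $\psi>0$ in the lower half of the annulus, and the flow at the mid-plane is outward.

At small $Re$, inertia and the force (1.6) are both $O(Re^2)$. The normal fluid then moves at leading order with the Stokes swirl $V(r,z)\hat{\boldsymbol\phi}$, which satisfies $\mathcal L(rV)=0$. Let $-\mathcal D\varphi_j=a_j^2\varphi_j$, with $\varphi_j=0$ on the cylinders, and expand $V_c-V_e=\sum p_j\varphi_j$. Then

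$$V=V_c-P,\qquad P=\sum_jp_j\varphi_j(r)\frac{\cosh a_j(z-h/2)}{\cosh(a_jh/2)}.\tag{3.5}$$

For large $h$ the deficit $P$ is confined to a layer of unit thickness on each plate. Its integral across one layer is

$$m(r)=\sum_j p_j\varphi_j(r)/a_j.\tag{3.6}$$

For a narrow gap and a vanishing seal, $m=2Re\sum_j(j\pi)^{-2}\sin j\pi(r-r_1)$.

Writing $\langle\cdot\rangle$ for the average over $z$, we shall use three inequalities:

$$m>0,\qquad V_z>0\ \ \text{for}\ \ 0<z<h/2,\qquad Z_s\equiv-r^{-1}(r\langle V\rangle)'>0.\tag{3.7}$$

The first two hold inside the gap, and the third holds up to the cylinders. They follow from the maximum principle and Hopf's boundary lemma, as follows.

The function $rV_c$ is linear in $r^2$, so convexity gives $V_e<V_c$ inside the gap. Hence $P>0$ and $m>0$.

Convexity also gives $\mathcal L(rV_e)\ge0$. Since $V=V_e$ on the whole boundary, $V\ge V_e$, and so $V_z\ge0$ at $z=0$. The function $rV_z$ is annihilated by $\mathcal L$ and vanishes on the cylinders and on the mid-plane. It is therefore positive in the lower half.

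Finally, $rV$ takes its maximum on the inner cylinder and its minimum on the outer one. The harmonic function $(rV)_r/r$ is thus negative on both cylinders and non-positive on the plates. It is negative inside, which gives $Z_s>0$.

## 4. Results

We write $R=r+\xi$, where $r$ now labels a line. We denote by $\chi$ the azimuthal displacement $r\theta$, less a uniform rotation, so that $\chi_z$ is the twist.

### Ekman flow at fixed aspect ratio

Let $Re\to0$ at fixed $h$. The slopes of the lines are $O(Re)$ and the meridional velocities are $O(Re^2)$. If a line turns with angular velocity $\varpi$, the steady form of (3.3) is

$$\beta\chi_{zz}=-\mu(V-r\varpi),\qquad \beta\xi_{zz}=L/r-V+\Lambda(V-r\varpi),$$

with errors $O(Re^2)$. The slopes vanish on both plates, so averaging over $z$ gives $r\varpi=L/r=\langle V\rangle$. Integrating once,

$$v^s_\phi=\langle V\rangle,\qquad \chi_z=-\frac\mu\beta I,\qquad \xi_z=\frac{\Lambda-1}{\beta}I,\qquad I=\int_0^z(V-\langle V\rangle)\,dz.\tag{4.1}$$

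The azimuthal superflow is columnar, as Henderson & Barenghi (2000) observed, and its profile is the height average of the normal flow. The vorticity is $\omega_z=-Z_s<0$, as assumed. The slopes also vanish on the cylinders, as required.

By symmetry $I$ vanishes at $z=0$ and $z=h/2$, and by (3.7) it is strictly convex in between. Hence $I<0$ in the lower half, where (3.4) becomes

$$\mathcal L\psi^s=-\frac{\mu}{\beta}\,rZ_sI>0.\tag{4.2}$$

Since $\psi^s$ vanishes on the boundary of the lower half, it is negative inside and has no interior maximum. Hopf's lemma gives $v^s_r<0$ across the whole mid-plane. The circulation is therefore counter-classical at every temperature, radius ratio and aspect ratio. Temperature enters only through the amplitude $\mu/\beta$.

For the normal fluid, the meridional force at order $Re^2$ is radial. By (1.6) it equals $V^2/r-\gamma(1-\Lambda)Z_s(V-\langle V\rangle)$. Taking the curl of (1.2),

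$$\mathcal L^2\psi^n=r\Big[\frac{2V}{r}-\gamma(1-\Lambda)Z_s\Big]V_z,\tag{4.3}$$

with no-slip conditions. The first term is the classical forcing, and temperature enters only through $\gamma(1-\Lambda)$.

If $\Lambda<1$, the forcing is reversed wherever $2V/r<\gamma(1-\Lambda)Z_s$. This region starts at the stationary walls and spreads as $\gamma(1-\Lambda)$ grows. In a narrow gap $2V/rZ_s=O(1-\eta)$, so a small superfluid fraction suffices to reverse it. This agrees with the reversed end cells which HB found just below the lambda point. If $\Lambda\ge1$, that is if $\alpha'(1-\alpha')\ge\alpha^2$, the forcing has the classical sign everywhere.

### Ekman flow in a long annulus

The displacements in (4.1) grow with $h$, and the expansion fails when $h^2Re=O(1)$. For long annuli we label each line by the radius at which Couette flow has the same angular momentum, $L=rV_c(r)$, and set $\chi=r(\theta-\Omega t)$. To first order in $\xi$,

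$$L/R-V=Z\xi+P,\qquad q_\phi=-(\chi_t+S\xi+P).$$

Equations (3.3) become

$$\beta\chi_{zz}=\Lambda\xi_t+\mu(\chi_t+S\xi+P),\tag{4.4a}$$

$$\beta(\xi_{zz}-\chi_z^2/r)=c\,\xi-\Lambda\chi_t+\mu\xi_t+(1-\Lambda)P.\tag{4.4b}$$

Within the end layers the terms in $P$ balance the curvature. Integrating across the layers replaces them by the conditions

$$\beta\chi_z=\pm\mu m,\qquad \beta\xi_z=\pm(1-\Lambda)m,\tag{4.5}$$

with the upper sign at $z=0$ and the lower sign at $z=h$.

Take first $h=O(Re^{-1/2})$. The slopes are $O(Re)$, the displacements are $O(Re^{1/2})$ and the time scale is $Re^{-1}$. Outside the end layers the linear terms in (4.4) are $O(Re^{3/2})$. The other contributions are smaller:

- The term $\chi_z^2/r$ and the terms quadratic in $\xi$ are $O(Re^2)$.
- By (3.4), $v^s_r=O(Z\chi_{zz})=O(Re^{5/2})$ and $v^s_z=O(Re^2)$.
- Viscosity acts across a gap of unit width, so the response of the normal fluid to (1.6) is $O(Zq_\phi)=O(Re^{5/2})$.

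The errors in (4.5) are $O(\xi P_r)=O(Re^{3/2})$. We may therefore drop $\chi_z^2/r$ and treat each line separately, with relative error $O(Re^{1/2})$.

In a steady flow $\xi_t=0$ and $\chi_t$ is independent of $z$. Put $K=(c/\beta)^{1/2}$, $Y=Kh/2$ and $\zeta=1-2z/h$. The conditions on $\xi$ determine it in terms of $\chi_t$, and the integral of (4.4a) then determines $\chi_t$. The result is

$$\chi_t=\frac{4\Omega m}{Zh},\qquad \xi=\frac{\Lambda\chi_t}{c}-\frac{(1-\Lambda)m}{\beta K}\frac{\cosh Y\zeta}{\sinh Y},\tag{4.6}$$

$$\chi_z=\frac{\mu m}{\beta c}\Big[(1-\Lambda)S\,\frac{\sinh Y\zeta}{\sinh Y}-2\Omega\zeta\Big],\qquad \psi^s=-rZG\chi_z.\tag{4.7}$$

These expressions are regular at $c=0$. They remain valid for $c<0$ until the first pole, $Y=i\pi$. As $Y\to0$ the twist tends to $\mu m\zeta/\beta$, which matches (4.1).

Suppose that $\Lambda<\eta^2$, so that $c>0$ across the gap. The bracket in (4.7) equals $c$ at $\zeta=1$, and the bracket divided by $\zeta$ increases with $\zeta$. The twist of a line therefore changes sign in each half of the annulus, and does so once, precisely when

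$$\frac{\sinh Y}{Y}>\frac{1-\Lambda}{1-r^2/r_2^2}.\tag{4.8}$$

For large $Y$ the first term of (4.7) is confined to within $O(K^{-1})$ of the plates. Elsewhere $\chi_z=-\tau\zeta$, where

$$\tau(r)=\frac{2\Omega\mu m}{\beta c}=\frac{\mu m}{\beta}\,\frac{r_2^2-r^2}{r^2-\Lambda r_2^2}>0.\tag{4.9}$$

In the lower half, $\psi^s$ is thus negative near the plate and positive further in. Two classical cells lie between the two counter-classical ones.

HB saw the superfluid split into four cells in this way at $T=2.11$ K and $h=8$. Their Reynolds number of 100 is too large for a quantitative comparison. Equation (4.9) shows, however, that the inner cells are driven by the plates, with a strength which does not fall as $h$ grows.

### The limit of very long cylinders

Still with $\Lambda<\eta^2$, the nonlinear term in (4.4b) becomes important when $h=O(Re^{-1})$. The layers of thickness $K^{-1}=O(Re^{-1/2})$ are now thin, and they change the end conditions. In the lower layer

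$$\xi=-\frac{(1-\Lambda)m}{\beta K}e^{-Kz},\qquad \beta\chi_{zz}=\mu S\xi.$$

Starting from (4.5), the twist on leaving this layer is $(\mu m/\beta)[1-(1-\Lambda)S/c]=-\tau$. The core therefore has $\chi_z=-\tau$ at $z=0$ and $\chi_z=\tau$ at $z=h$.

In the core, $\xi$ and $\chi_z$ are $O(Re)$ and the time scale is $Re^{-2}$. The terms $\chi_t$, $\chi_{zz}$, $\chi_z^2$, $c\xi$ and $S\xi$ are all $O(Re^2)$. The terms $\xi_t$, $\xi_{zz}$, $S\xi^2$, $\xi_z\chi_z$, $v^s_r$ and $v^s_z\chi_z$ are $O(Re^3)$, as is the response of the normal fluid.

Equation (4.4b) then gives $c\xi=\Lambda\chi_t-\beta\chi_z^2/r$. Substituting in (4.4a) and using $c+\Lambda S=Z$,

$$\chi_t=\frac{\beta c}{\mu Z}\big(\chi_{zz}+b\chi_z^2\big),\qquad b=\frac{\mu S}{rc}>0.\tag{4.10}$$

The twist of each line obeys Burgers' equation.

The Cole–Hopf substitution $\Phi=e^{b\chi}$ turns (4.10) into the heat equation, with $\Phi_z=-b\tau\Phi$ at $z=0$ and $\Phi_z=b\tau\Phi$ at $z=h$. Its principal eigenfunction is a hyperbolic cosine, and it dominates every positive solution at late times. Every solution of (4.10) therefore tends to the steady twist

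$$\chi_z=\tau_*\tanh\big[b\tau_*(z-h/2)\big],\qquad \tau_*\tanh(b\tau_*h/2)=\tau,\tag{4.11}$$

where $\tau_*$ is the unique positive root. The plates act like the pacemakers of phase dynamics (Kuramoto 1984).

For $b\tau h\ll1$ we recover $\chi_z=-\tau\zeta$. For $b\tau h\gg1$ we have $\tau_*\to\tau$. The twist is then $-\tau(r)$ throughout the lower half and $+\tau(r)$ throughout the upper half, apart from a kink of width $(b\tau)^{-1}$ at the mid-plane. The stream function tends to $\pm rZG\tau$, an axial superflow which is independent of $h$. The limit is not Couette flow.

Such a state can persist because the HVBK equations have exact twisted solutions at every $Re$. Take

$$\mathbf v^n=\mathbf v^L=V_c\hat{\boldsymbol\phi},\qquad \mathbf v^s=U(r)\hat{\boldsymbol\phi}+w(r)\hat{\mathbf z},\qquad \hat{\boldsymbol\omega}=-(\sin\vartheta\,\hat{\boldsymbol\phi}+\cos\vartheta\,\hat{\mathbf z}).$$

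Since $\mathbf q=0$ and $\boldsymbol\omega\times\mathbf v^L$ is a gradient, (1.1) and (1.2) hold. Equation (1.4) and the definition of $\boldsymbol\omega$ require

$$(V_c-U)\cos\vartheta+w\sin\vartheta=\frac{\beta\sin^2\vartheta}{r},\qquad w'=-\frac{(rU)'}{r}\tan\vartheta.\tag{4.12}$$

Eliminating $U$ leaves a regular linear first-order equation for $w$, whose constant is fixed by zero net flux. There is a solution for every smooth profile $\vartheta(r)$ small enough to keep $\omega_z<0$. These solutions extend the states of Eltsov *et al.* (2006) to a sheared normal fluid. The plates select the member with $\tan\vartheta=\mp\tau$ at leading order.

### Loss of stability

We now perturb the flow (4.6), with $h=O(Re^{-1/2})$. By the estimates following (4.5), disturbances obey the linear, homogeneous form of (4.4) and (4.5), with relative error $O(h^{-1})$. The viscous modes of the normal fluid decay at rates of order one and play no part.

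For $\xi,\chi\propto e^{\sigma t}\cos kz$, with $k=n\pi/h$,

$$(\mu\sigma+\beta k^2)\chi+(\Lambda\sigma+\mu S)\xi=0,\qquad (\mu\sigma+c+\beta k^2)\xi=\Lambda\sigma\chi.$$

The determinant gives, for each line,

$$(\Lambda^2+\mu^2)\sigma^2+\mu(Z+2\beta k^2)\sigma+\beta k^2\big(c(r)+\beta k^2\big)=0.\tag{4.13}$$

For $n=0$ the roots are $-\alpha Z$ and zero, and the zero root only relabels the lines. For $n\ge1$ the first two coefficients are positive. Both roots decay if $c+\beta k^2>0$, and one root is real and positive if $c+\beta k^2<0$.

By (3.2), $c$ is smallest at the inner cylinder, where it equals $-Z(\Lambda-\eta^2)/\eta^2$. If $\Lambda<\eta^2$ every mode decays. If $\Lambda>\eta^2$, the flow is stable below and unstable above

$$Re_c=\frac{\pi^2\beta\,\eta(1+\eta)}{2h^2(\Lambda-\eta^2)}\,\big[1+O(h^{-1})\big].\tag{4.14}$$

This is (2.1) in dimensionless form. Since $Re_c=O(h^{-2})$, it lies within the range of the expansion.

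The instability is a non-oscillatory buckling of the vortex lines, which starts next to the inner cylinder. Its displacement, proportional to $\cos(\pi z/h)$, breaks the mirror symmetry. A calculation on half of the annulus admits only even $n$. It would give the threshold $4Re_c$, at which (4.6) reaches its pole.

The condition $\Lambda=\eta^2$ defines a temperature $T_*$. Rounded values from Donnelly & Barenghi (1998) give the following.

| $T$ (K) | $\alpha$ | $\alpha'$ | $\Lambda$ |
|---|---|---|---|
| 1.6 | 0.097 | 0.016 | 1.006 |
| 1.9 | 0.206 | 0.008 | 0.966 |
| 2.0 | 0.279 | 0.012 | 0.937 |

For the apparatus modelled by HB, $\eta^2=0.953$, so $T_*$ lies between 1.9 K and 2.0 K. This is close to the temperature below which the infinite-cylinder theory is known to fail.

At low temperature the restriction to large $h$ can be removed. Let $\epsilon=\rho^n/\rho\to0$ at fixed $h$, $\eta$, $\Omega_1\delta^2/\nu^s$ and dynamic viscosity, with $B$ and $B'$ bounded. Then $\beta$, $Re$, $\mu$ and $\Lambda-1$ are $O(\epsilon)$, while $\gamma\mu$ and $\gamma(\Lambda-1)$ are $O(1)$. The normal flow is again (3.5), and averaging (3.3) again gives $v^s_\phi=\langle V\rangle$.

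Write $\Omega_s=\langle V\rangle/r$. The steady displacements satisfy

$$\beta\chi_{zz}+v^s_r=-\mu(V-\langle V\rangle),\qquad \beta\xi_{zz}+2\Omega_s\xi=(\Lambda-1)(V-\langle V\rangle).$$

For a mode $\cos kz$, (3.4) gives $v^s_r=-k^2G_k(Z_s\chi)$. The left side of the first equation is then $-k^2WZ_s\chi$, where $W=\beta/Z_s+G_k$ is self-adjoint and positive definite. Only even $n$ are forced. Both equations are therefore solvable, with slopes $O(\epsilon)$, as long as $2\Omega_s<4\pi^2\beta/h^2$.

With relative error $O(\epsilon)$, disturbances of this flow satisfy

$$\sigma\xi=-k^2WZ_s\chi,\qquad \sigma\chi=(\beta k^2-2\Omega_s)\xi.$$

Hence $\sigma^2/k^2$ belongs to the spectrum of the self-adjoint operator

$$W^{1/2}Z_s(2\Omega_s-\beta k^2)W^{1/2}.\tag{4.15}$$

This operator has positive spectrum if and only if $2\Omega_s>\beta k^2$ somewhere. By (3.7), $\Omega_s$ is largest at the inner cylinder, where it equals the angular velocity of the wall. Growth therefore begins at $\Omega_1=\pi^2\nu^s/2H^2$, which is (2.1) with $\Lambda=1$. This is below the limit of solvability found above. At lower speeds the disturbances are waves, neutral at this order.

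### Infinite cylinders at arbitrary Reynolds number

The dividing value $\Lambda=\eta^2$ is not special to slow flow. The terms omitted from (3.3) vanish on linearising about Couette flow. Let $u$ and $v$ be the radial and azimuthal disturbances of the normal fluid, so that $q_r=u-\sigma\xi$ and $q_\phi=v-S\xi-\sigma\chi$. The exact stability problem for wavenumber $k$ is

$$k^2(\beta+ZG_k)\chi=\Lambda q_r+\mu q_\phi-u,\tag{4.16a}$$

$$(Z+\beta k^2)\xi=v-\Lambda q_\phi+\mu q_r,\tag{4.16b}$$

$$(\sigma+k^2-\mathcal D)v=Zu-\gamma Z\big[(\Lambda-1)q_r+\mu q_\phi\big],\tag{4.16c}$$

$$(\sigma+k^2-\mathcal D)(k^2-\mathcal D)u=k^2\big\{2\Omega v+\gamma Z\big[(\Lambda-1)q_\phi-\mu q_r\big]\big\},\tag{4.16d}$$

with $u=u'=v=0$ on the cylinders.

Solving (4.16a,b) for $\mathbf q$ puts this system in the form

$$\sigma X=\mathsf M(r)X+\mathsf C X+\mathsf B_1\mathbf u,\qquad \sigma\mathbf u=\mathsf A\mathbf u+\mathsf B_2X,$$

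where $X=(\xi,\chi)$ and $\mathbf u$ is the normal velocity. The matrix $\mathsf M(r)$ has the roots of (4.13) as its eigenvalues. The operator $\mathsf C$ comes from $G_k$ and is compact, and $\mathsf B_1,\mathsf B_2$ are bounded. The operator $\mathsf A$ is a bounded perturbation of the Stokes operator, so it has compact resolvent.

Let $\sigma$ be a positive root of (4.13) at an interior radius $r_0$, and suppose it is not an eigenvalue of $\mathsf A$. Let $X_j$ be the eigenvector of $\mathsf M(r_0)$ multiplied by normalised bump functions shrinking to $r_0$. Then $(\mathsf M-\sigma)X_j\to0$ in norm, and $X_j\to0$ weakly. By compactness, $\mathsf CX_j$ and $\mathbf u_j=(\sigma-\mathsf A)^{-1}\mathsf B_2X_j$ tend to zero in norm. Thus $(X_j,\mathbf u_j)$ is a sequence of approximate eigenfunctions, and $\sigma$ lies in the spectrum. The isolated eigenvalues of $\mathsf A$ are avoided by varying $r_0$.

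Couette flow is therefore unstable whenever

$$Z(\Lambda-\eta^2)>\eta^2\beta k^2.\tag{4.17}$$

If $\Lambda>\eta^2$, this is satisfied by small $k$ at every $Re>0$. The case $\alpha=\alpha'=0$ is the long-wave instability of the pure superfluid known from the earlier work cited in §2.

Now let $\Lambda<\eta^2$ and $k\to0$. Disturbances with $k=0$ are of three kinds. An axial normal flow decays by viscosity. An azimuthal disturbance obeys $\xi_t=\alpha(v-Z\xi)$ and $v_t=\mathcal Dv-\gamma Z\xi_t$, and decays because

$$\frac12\frac{d}{dt}\big(\|v\|^2+\gamma Z^2\|\xi\|^2\big)=(v,\mathcal Dv)-\gamma\alpha Z\|v-Z\xi\|^2 .$$

A twist is neutral, so only the twists can become unstable at small $k$.

For these we set $\sigma=k^2\sigma_2$ and $\chi=y/k^2$. By (4.16d), $u$ and $q_r$ are $O(k^2)$. With $g=\gamma\mu Z$, the remaining equations tend to

$$(\beta+ZG)y=\mu q_\phi,\qquad Z\xi=v-\Lambda q_\phi,\qquad v=-gGq_\phi,\qquad \sigma_2y=v-S\xi-q_\phi.$$

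Define $f=r_2^2/r^2-1$, $A_1=\Lambda+gG$ and $A_2=\beta+ZG$. Elimination gives

$$\mu\sigma_2y=[fA_1-(1-\Lambda)]A_2y.$$

The operators $A_1$ and $A_2$ commute and are positive definite. In terms of $p=A_1A_2y$,

$$\mu\sigma_2(A_1A_2)^{-1}p=\big[f-(1-\Lambda)A_1^{-1}\big]p.\tag{4.18}$$

This is a self-adjoint problem with a positive weight. All values of $\sigma_2$ are real, and a positive one exists precisely when the operator on the right has positive spectrum.

At $g=0$ that operator is $-c/\Lambda Z$, which is negative. It increases strictly with $g$, and the increase is compact. Stability is therefore lost exactly once, when a null vector first appears.

Write the null vector as $p=A_1q$ and put $\varphi=Gq$. The condition $fA_1q=(1-\Lambda)q$ becomes

$$-\mathcal D\varphi=g\,\frac{r_2^2-r^2}{r^2-\Lambda r_2^2}\,\varphi,\qquad \varphi(r_1)=\varphi(r_2)=0.\tag{4.19}$$

If $g_0$ is the lowest eigenvalue of (4.19), long waves are stable below and unstable above

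$$Re_0=\frac{(1+\eta)\,g_0}{2\eta\gamma\mu}.\tag{4.20}$$

This threshold does not involve the tension. It is an upper bound for the critical Reynolds number, since shorter waves may become unstable first.

The weight in (4.19) is bounded by a multiple of $(r-r_1)^{-1}$, uniformly in $\Lambda<\eta^2$. By Hardy's inequality, $g_0$ stays away from zero as $\Lambda\to\eta^2$. The long-wave threshold therefore jumps to zero at $T_*$.

## 5. Conclusions

The slow flow of helium II in a closed annulus can be solved by following individual vortex lines. The normal fluid moves more slowly near the plates, and so drags the ends of each line backwards. The resulting twist is the anomalous Ekman circulation.

In a long annulus there are two regimes, separated by $\Lambda=\eta^2$. On the cold side, which HB's computations did not reach, the Ekman flow loses stability at (2.1) through a mode that their mirror symmetry excludes. On the warm side, the plates impose the twist (4.9) along the whole apparatus. This does not contradict the thresholds HB computed near the lambda point. It does show that, at small Reynolds number, the basic state of the infinite-cylinder theory is not the limit of the flow in a long annulus.

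At the threshold (2.1) the number of rows of vortices across the gap is about $(Z\nu^n/\Gamma)^{1/2}$. This is roughly $14/h$ for $\eta=0.976$, $\Lambda\approx1$ and $\nu^s\approx\Gamma$. The formula is thus best tested in a short, cold annulus. In a long one, the plates raise the threshold above zero, as HB anticipated, but by too little to support even one row. A threshold measured there must have another cause, such as pinning or the discreteness of the array.

The analysis has limits. The persistent twist is obtained by letting $Re\to0$ at fixed $hRe$ and then taking $hRe$ large. We have not located the Taylor transition between no-slip plates above $T_*$, where $Re$ is not small, nor found the state which follows buckling. Non-axisymmetric disturbances, which Barenghi & Jones (1988) found to be important at low temperature, could lower the threshold further.
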